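\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\id}{\mathrm{id}}

\title{Time ordered Wilson loops: a short proof of the\\
Buffenoir--Roche theorem on link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buffenoir and Roche attached to each framed link in $\Sigma\times[0,1]$ an
observable of the combinatorial quantization of Chern--Simons theory. They
showed that it is gauge invariant and multiplicative, that it gives a link
invariant in the moduli algebra, and that on the sphere it reduces to the
Reshetikhin--Turaev invariant. We give a short proof of these results. The
observable is rewritten as the product of the gauge fields met by the link,
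taken in the order of time and contracted with one tensor at each vertex. Gauge
invariance and multiplicativity are then immediate, isotopy invariance is a
transcription of the relations between gauge fields, and the sphere requires no
computation.
\end{abstract}

\section{Introduction}

Witten \cite{W} explained the Jones polynomial by means of Wilson loops in
Chern--Simons theory, and Reshetikhin and Turaev \cite{RT} built the
corresponding invariants from ribbon Hopf algebras. Combinatorial quantization
\cite{FR,AGS1,AGS2,BR1} joins the two pictures. It assigns to a triangulated
surface $\Sigma$ a noncommutative algebra $\Lambda$ of lattice gauge fields and
a moduli algebra $\Lambda_{CS}$. In \cite{BR2}, Buffenoir and Roche defined an
element $W_L\in\Lambda$ for every link $L$ drawn on the lattice. Their main
result (Theorem~1 and Propositions~2, 4 and~6 of that paper) says that $W_L$ is
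well defined, gauge invariant and multiplicative, that its image in
$\Lambda_{CS}$ is an invariant of framed links, and that for $\Sigma=S^2$ this
image is the Reshetikhin--Turaev invariant. The proof uses long $R$-matrix
computations and, for the sphere, an integration over the edges of a cell
decomposition adapted to a braid.

More conceptual constructions have been found since. Bullock, Frohman and
Kania-Bartoszy\'nska \cite{BFK} evaluate tangles at the vertices of the lattice,
in a dual formalism with its own calculus of multitangles. Faitg \cite{Fa} works
on a graph with one vertex and extends the graphical calculus of \cite{RT} by
handles; see also \cite{BaR} for genus zero. This is the simplest treatment we
know. In it the strands running along an edge are fused into one matrix, and
compatibility with stacking is a theorem, proved by a diagrammatic computation.
Closed surfaces are then reached by quantum reduction \cite{BFR}.

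Here we neither fuse strands nor sort the gauge fields by edge. Each passage of
the link along an edge contributes its own matrix, and the matrices are
multiplied \emph{in the order of time}. Nothing is then left to prove about
stacking. A generic isotopy meets three kinds of accident, and they are
accounted for by the exchange relations, by $u(l)u(-l)=1$, and by flatness.

The ingredients have a history. Tangles at the vertices come from \cite{BFK}.
Cutting a link along walls and ordering the ends by height is the method of
Bonahon and Wong \cite{BW} and of L\^e \cite{Le} for skein algebras. Korinman
\cite{Ko} related height exchange to the relations of $\Lambda$ for
$\mathfrak{sl}_2$, through a presentation of the stated skein algebra. Moving a
strand past all the others before using flatness is a device of \cite{BR2}. Our
contribution is to take the time ordered product as the definition, for any
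ribbon Hopf algebra in the setting of \cite{BR2}, and to show that it is the
original observable.

Section~2 recalls the lattice theory and puts its commutation rules in a single
formula. Section~3 constructs $W_L$, proves its properties and compares it with
the formula of \cite{BR2}. Section~4 treats the sphere. Besides the definition
of the theory, we use the Reshetikhin--Turaev theorem for tangles in a ball and
the flatness property of the Yang--Mills weight. Both are stated below.

\section{Summary of the lattice gauge theory}

Let $\Sigma$ be a closed connected oriented surface with a triangulation. The
oriented edge $l=xy$ goes from $y$ to $x$, and $-l=yx$. Each vertex carries a
cilium, which points into one of the adjacent faces. The edges at the vertex are
ordered by turning positively from the cilium. We put $\epsilon(l,l')=+1$ if $l$
comes before $l'$, and $-1$ if it comes after.

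Let $A$ be a ribbon Hopf algebra over $\mathbb C$ whose finite dimensional
modules are semisimple. We write $R=\sum a_i\otimes b_i$ for its $R$-matrix, $v$
for its ribbon element, and $\mu=v^{-1}\sum S(b_i)a_i$. Both $R^{(+)}=R$ and
$R^{(-)}=R_{21}^{-1}$ satisfy
\[
(S\otimes\id)R=R^{-1},\qquad (S\otimes S)R=R,\qquad
(\id\otimes\Delta)R=R_{13}R_{12}.
\]
On the simple module $V_\alpha$, $\alpha\in\Irr(A)$, the element $v$ is a scalar
$v_\alpha$, of which we fix a square root. The dual $V^*$ is a module through
$S$, the flip of two factors is $P$, and we have the intertwiners
\[
\ev(\xi\otimes w)=\xi(w),\qquad \ev'(w\otimes\xi)=\xi(\mu w),\qquad
\coev=\textstyle\sum_i e_i\otimes e^i .
\]

\begin{definition}[Gauge fields \cite{AGS1,BR1}]
The algebra $\Lambda$ is generated by the entries of matrices
$u^\alpha(l)\in\Lambda\otimes\mathrm{End}(V_\alpha)$, with $u(l)=1$ for the
trivial module and $u(l)u(-l)=1$. The entries of edges with no common vertex
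commute. If $xy$ comes before $yz$ at $y$, then
\begin{equation}\label{comm}
\begin{aligned}
R_{12}\,u(yx)_1u(yz)_2&=u(yz)_2u(yx)_1,\\
u(xy)_1R_{12}^{-1}u(yz)_2&=u(yz)_2u(xy)_1,\\
u(xy)_1u(zy)_2R_{12}&=u(zy)_2u(xy)_1 .
\end{aligned}
\end{equation}
On a single edge,
\begin{equation}\label{dec}
u^\alpha(l)_1u^\beta(l)_2=M_{\alpha\beta}R_{21},\qquad
M_{\alpha\beta}=\sum_{\gamma,m}
\Big(\frac{v_\alpha v_\beta}{v_\gamma}\Big)^{-1/2}
\phi_{\gamma,m}\,u^\gamma(l)\,\psi_{\gamma,m},
\end{equation}
where $\phi_{\gamma,m}$ and $\psi_{\gamma,m}$ are the inclusions and projections
of a decomposition of $V_\alpha\otimes V_\beta$ into simple modules.
\end{definition}

Equation (\ref{dec}) is the decomposition rule of \cite{BR2}, with their
normalization of the Clebsch--Gordan maps substituted. The gauge coaction is the
algebra morphism $\Omega(u(xy))=g_x\,u(xy)\,S(g_y)$. Here $g_x$ is the matrix of
coefficients of the module, taken in a copy of the restricted dual of $A$
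attached to $x$. The coinvariant elements form the subalgebra $\Lambda^{inv}$.

Let $C$ be a simple loop visiting $x_0,x_1,\dots,x_n,x_0$, and let
$\epsilon_i=\epsilon(\text{outgoing edge},\text{incoming edge})$ at $x_i$. Its
holonomy and its Wilson loop are
\begin{equation}\label{hol}
u_C=v_\alpha^{(\epsilon_1+\dots+\epsilon_n-\epsilon_0)/2}\,
u(x_0x_n)\cdots u(x_1x_0),\qquad W^\alpha_C=\mathrm{tr}(\mu\,u_C).
\end{equation}
Let $J$ be the right ideal of $\Lambda$ generated by the entries of $u_C-1$,
where $C$ runs over the boundaries of the faces, with all base points,
orientations and colours. When $\Irr(A)$ is finite, put
\[
a_{YM}=\prod_{\text{faces }f}\ \sum_{\alpha}
\mathrm{tr}_{V_\alpha}(\mu)\,W^\alpha_{\partial f},
\qquad \Lambda_{CS}=\Lambda^{inv}a_{YM}.
\]
The flatness property, proved in \cite{BR1} and recalled in the present
normalization in \cite[\S2]{BR2}, is $a_{YM}u_C=a_{YM}$ for these loops. In
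other words,
\begin{equation}\label{flat}
a_{YM}\,J=0 .
\end{equation}
When $\Irr(A)$ is infinite, \cite{BR2} treats $a_{YM}$ as a formal symbol with
this property. We shall prove congruences modulo $J$, which make sense in both
cases.

\medskip
We regard $u(xy)$ as an element of $\Lambda\otimes V\otimes V^*$. The factor $V$
is its \emph{entering end}, located at $x$. The factor $V^*$ is its
\emph{leaving end}, located at $y$. An element $a\in A$ acts on the former as
left multiplication by $a$, and on the latter as right multiplication by $S(a)$.

Two ends $i,j$ at the same vertex have a sign $\epsilon(i,j)$. If they lie on
the same edge, we think of them as lying on two parallel copies of it, so that
the signs at its two extremities are opposite. Let $R_{ij}$ denote
$R^{(\epsilon(i,j))}$ with first leg on $i$ and second leg on $j$, and let
$\rho_{ij}$ be its action on these two ends. (In the next proof, $R_{12}$ and
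$R_{21}$ keep their usual meaning.) Then $\rho_{ij}\rho_{ji}=1$, and in matrix
language
\begin{equation}\label{dict}
\rho_{ij}\ \text{ is }\ 
\begin{cases}
\text{left multiplication by }R_{ij} & \text{if both ends enter,}\\
\text{right multiplication by }R_{ij} & \text{if both ends leave,}\\
\text{insertion of }R_{ij}^{-1}\text{ between }u_i\text{ and }u_j
 & \text{if $i$ leaves and $j$ enters.}
\end{cases}
\end{equation}

\begin{lemma}[Exchange relation]\label{exch}
For any two oriented edges and any colours,
\[
u(l')_2\,u(l)_1=\Big(\prod\rho_{ij}\Big)\,u(l)_1\,u(l')_2 .
\]
The product runs over the common vertices of $l$ and $l'$. At each of them, $i$
is the end of $u(l)$ and $j$ is the end of $u(l')$.
\end{lemma}

\begin{proof}
The statement is symmetric in the two matrices, and is clear for disjoint edges.
For one common vertex, (\ref{dict}) shows that (\ref{comm}) covers all cases but
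one: $i$ leaves, $j$ enters and $\epsilon(i,j)=-1$. In that case the first rule
reads $R_{21}u(yz)_2u(yx)_1=u(yx)_1u(yz)_2$, and we multiply it on both sides by
$u(xy)_1$.

Let $l'=l$. The matrix $M_{\alpha\beta}$ does not depend on the chosen
decomposition, and $PR$ is an isomorphism of modules, so
$M_{\beta\alpha}PR=PR\,M_{\alpha\beta}$. Hence
$u_2u_1=PM_{\beta\alpha}R_{21}P=R_{12}M_{\alpha\beta}$. Comparing with
(\ref{dec}), and then exchanging the two labels, we get
\[
R^{(\epsilon)}_{12}\,u(l)_1u(l)_2=u(l)_2u(l)_1\,R^{(\epsilon)}_{21},
\qquad\epsilon=\pm1 .
\]
This is the claim for $l'=l$, with $\epsilon$ the sign at the endpoint of $l$.
Multiplying on both sides by $u(-l)_2$ gives
$u(-l)_2R^{(\epsilon)}_{12}u(l)_1=u(l)_1R^{(\epsilon)}_{21}u(-l)_2$. By
(\ref{dict}) this is the claim for $l'=-l$.
\end{proof}

\section{Construction of the observables $W_L$}

\subsection{Links, walls and boxes}

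Links and tangles are oriented, framed by a normal vector field, and coloured by
$\Irr(A)$. The coordinate $t\in[0,1]$ is called time, and $\Sigma\times[0,1]$
has the product orientation. The link $L*L'$ is obtained by placing $L$ before
$L'$.

Consider the cell decomposition dual to the triangulation. Its cells, edges and
vertices, multiplied by $[0,1]$, are called \emph{boxes}, \emph{walls} and
\emph{axes}. There is one box $B_x$ for each vertex $x$. The cilium at $x$
points to a corner of the dual cell. We remove this corner and identify what
remains with the half plane $\{(\theta,r):r\ge0\}$, preserving orientation. The
walls of $B_x$ then lie in the plane $r=0$, and $\theta$ arranges them in the
cilium order. Along a wall, the coordinates $\theta$ of the two adjacent boxes
run in opposite directions.

A link is \emph{generic} if it misses the axes and crosses the walls
orthogonally, at distinct times, with framing $\partial_t$ at these \emph{wall
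points}. It then meets $B_x$ in a tangle $T_x$. For two ends of $T_x$ we put
$\epsilon(i,j)=+1$ if $\theta_i<\theta_j$, and $-1$ if $\theta_i>\theta_j$. This
agrees with Section~2. Let $H_x$ be the tensor product, \emph{in the order of
time}, of $V_\alpha$ for each entering end and $V_\alpha^*$ for each leaving
end.

We look at a tangle $T$ in a box from the side: $t$ increases to the right, $r$
increases upwards, and at a crossing the strand with smaller $\theta$ passes
over. This view respects the orientation of space. The ends appear on the bottom
line, in the order of time.

The theorem of Reshetikhin and Turaev \cite{RT} assigns to such a diagram an
$A$-linear map $\langle T\rangle:H_x\to\mathbb C$, read from bottom to top.
Upward strands carry $V_\alpha$ and downward strands carry $V_\alpha^*$. A
crossing is $PR^{(+)}$ if the strand from the lower left passes over, and
$PR^{(-)}$ otherwise. Caps are $\ev$ or $\ev'$, and cups are the corresponding
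coevaluations. Juxtaposition gives tensor products and gluing gives composition.
The map is invariant under regular isotopy, and a positive curl multiplies it by
$v_\alpha^{-1}$.

For a component $k$ of $T$, let $2\pi\tau(k)$ be the total right-handed angle
through which the framing turns about $k$, relative to the viewing direction
$\partial_\theta$. These two directions are orthogonal at the ends, so
$\tau(k)\in\frac12\mathbb Z$. Put
\[
F(T)=\prod_k v_{\alpha(k)}^{-\tau(k)}\ \langle T\rangle .
\]
During an isotopy, curls and twists are traded for one another. Therefore $F(T)$
is an isotopy invariant of the framed tangle, the ends being free to move as
long as their order in time is kept. For a link inside a box, $F$ is the
Reshetikhin--Turaev invariant $RT$.

Call an arc \emph{flat} if its framing is $\partial_t$ and its projection on the
$(\theta,r)$-plane is embedded.

\begin{lemma}\label{loc}
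\begin{enumerate}
\item[(a)] Let $i,j$ be consecutive ends of $T$, with $i$ the earlier. If $T'$
is obtained by exchanging their times, then $F(T)=F(T')\rho_{ij}$, tensor
factors being identified by their labels.
\item[(b)] For a flat arc put
$\epsilon=\epsilon(\text{leaving end},\text{entering end})$. Its value is
$v_\alpha^{\epsilon/2}\ev$ if the leaving end is the earlier, and
$v_\alpha^{-\epsilon/2}\ev'$ otherwise.
\item[(c)] Suppose that an entering end is followed immediately in time by a
leaving end of the same colour, and define $\epsilon$ as in (b). Joining them by
a flat arc in $r\le0$, at times between theirs, composes $F$ with
$v_\alpha^{\epsilon/2}\coev$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The diagram of $T$ is that of $T'$ with one more crossing at the bottom, and
no more twist. The strand $i$ passes over exactly when $\epsilon(i,j)=+1$.

(b) The arc can be deformed into
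$(\theta,r,t)=(\epsilon\cos s,\ \sin s,\ \eta\cos s)$, $0\le s\le\pi$, up to
translation and scale. The first case is $\eta=1$ and the second is $\eta=-1$.
The diagram is a cap. Consider the angle from $\partial_\theta$ to $\partial_t$
about the tangent. Its sine has the sign of $-r'=-\cos s$, and its cosine has
the sign of $-\theta't'=-\epsilon\eta\sin^2s$. So it starts at $-\pi/2$ and
changes by $-\epsilon\eta\pi$, which gives $\tau=-\epsilon\eta/2$.

(c) This arc is the image of the arc of (b), with $\eta=1$, under the rotation
$(\theta,r)\mapsto(-\theta,-r)$. Its diagram is a cup and $\tau=-\epsilon/2$.
\end{proof}

\subsection{Definition and properties of $W_L$}

A wall point of a link determines a colour, and an oriented edge of the
triangulation, namely the one that crosses the wall in the same direction.

\begin{definition}[Time ordered Wilson loop]
Let $L$ be generic. Let $(\alpha_1,l_1),\dots,(\alpha_N,l_N)$ be the data of its
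wall points, in the order of time. Put
\[
U_L=u^{\alpha_1}(l_1)_1\cdots u^{\alpha_N}(l_N)_N\ \in\
\Lambda\otimes\bigotimes_xH_x,\qquad
W_L=\Big(\bigotimes_xF(T_x)\Big)\,U_L\ \in\ \Lambda .
\]
\end{definition}

\begin{theorem}\label{main}
\begin{enumerate}
\item $W_L\in\Lambda^{inv}$ and $W_{L*L'}=W_LW_{L'}$.
\item $W_L$ depends only on the isotopy class of the framed link $L$ in the
complement of the axes. Modulo $J$, it depends only on its isotopy class in
$\Sigma\times[0,1]$.
\item For the links considered in \cite{BR2}, $W_L$ is the observable defined
there. In particular, that observable does not depend on the numbering of the
components or on their base points.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of 1]
Since $\Omega$ is multiplicative, it transforms $U_L$ by applying a matrix $g_x$
to each end at $x$, these matrices being multiplied in the order of time. Their
product is the matrix $g_x$ of the module $H_x$. The $A$-linear form $F(T_x)$
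absorbs it, so $W_L\in\Lambda^{inv}$.

Next, $U_{L*L'}=U_LU_{L'}$, and in each box the diagram of $L*L'$ is that of $L$
placed to the left of that of $L'$.
\end{proof}

Part 2 rests on two lemmas.

\begin{lemma}\label{time}
$W_L$ does not change when two consecutive wall points exchange their times.
\end{lemma}

\begin{proof}
Let $L'$ be the new link. Let $\rho=\prod\rho_{ij}$, the product being over the
boxes adjacent to both points. Then $U_{L'}=\rho\,U_L$ by Lemma~\ref{exch}, and
$\bigotimes F(T_x)=\big(\bigotimes F(T'_x)\big)\rho$ by Lemma~\ref{loc}(a).
\end{proof}

\begin{lemma}\label{circle}
Let $K$ be a small horizontal circle with framing $\partial_t$, placed before
$L$ and centred on a wall or on an axis. Let $L'$ be the connected sum of $L$
and $K$, formed by a finger of $L$ which goes back in time to $K$ inside one
box. Then $W_{L'}=W_L$ in the case of a wall, and $W_{L'}-W_L\in J$ in the case
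of an axis.
\end{lemma}

\begin{proof}
Let $B_{x_0}$ contain the finger, and let $K$ visit the boxes of
$x_0,x_1,\dots,x_n,x_0$. Call this loop $C$. For an axis, $C$ bounds a face. For
a wall, $n=1$ and $C$ runs along an edge and back. Let $\epsilon_i$ be the sign
of the flat arc $K\cap B_{x_i}$, and define $u_C$ by (\ref{hol}) in both cases.
For a wall we have $\epsilon_1=\epsilon_0$, because crossing the wall reverses
$\theta$ and also exchanges entering and leaving. Hence
$u_C=u(x_0x_1)u(x_1x_0)=1$ in that case.

By Lemma~\ref{time} we may tilt $K$ so that its wall points, in the order in
which they are met from $B_{x_0}$, have decreasing times. Then $U_{L'}$ is the
product of $u(x_0x_n),\dots,u(x_1x_0)$, each in its own space, followed by
$U_L$. For $i\ge1$, the arc $K\cap B_{x_i}$ lies to the left of $T_{x_i}$ and
contributes $v_\alpha^{\epsilon_i/2}\ev$, by Lemma~\ref{loc}(b). These
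contractions turn the first $n+1$ matrices into $v_\alpha^{\epsilon_0/2}u_C$.
This tensor occupies the first two ends of $T'_{x_0}=L'\cap B_{x_0}$.

Replace $u_C$ by the identity matrix, that is, by $\coev$. For a wall this
changes nothing. For an axis it changes $W_{L'}$ by an element of $J$, because
$u_C$ stands to the left of $U_L$. By Lemma~\ref{loc}(c), we have now joined the
first two ends of $T'_{x_0}$ by a flat arc. This arc closes $K\cap B_{x_0}$ into
a circle with embedded projection and framing $\partial_t$, which is an unknot
of framing zero lying before $T_{x_0}$. The resulting tangle is the connected
sum of $T_{x_0}$ with this unknot, so it is isotopic to $T_{x_0}$. We have
obtained $W_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
A link that misses the axes, and is transverse to the walls at distinct times,
is made generic by straightening it and turning its framing near the wall
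points. The only ambiguity is the transfer of full twists across a wall. This is
harmless, since a twist contributes the same scalar in either box.

Put an isotopy in general position with respect to the walls and the axes. Then
$U_L$ and the forms $F(T_x)$ are constant, except at finitely many moments when
one of the following happens.

\emph{Two wall points have the same time.} This is Lemma~\ref{time}.

\emph{The link is tangent to a wall}, and two wall points appear or disappear.
The link with the two extra points is the connected sum of the other one with a
small circle of framing zero centred on the wall. Slide this circle along the
wall, avoiding the other wall points, until it is horizontal and lies before the
rest of the link. The finger trails behind it inside its box. Only exchanges of
times occur on the way, and then Lemma~\ref{circle} applies. This proves
invariance in the complement of the axes.

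\emph{The link crosses an axis.} Up to isotopy in the complement of the axes,
the two links differ by a connected sum with a small circle of framing zero
around the axis. Slide it along the axis until it lies before the rest of the
link, and apply Lemma~\ref{circle}.
\end{proof}

\subsection{Comparison with the formula of Buffenoir and Roche}

We restate the definition of \cite[\S3]{BR2} in our notation. The link has
framing $\partial_t$. It projects onto loops of the triangulation whose only
multiple points are transverse double points. The word ``above'' means
``earlier'', as it does for $L*L'$ in that paper.

On the link one marks the two points over each double point, and one further
vertex between any two consecutive ones. On each component, one of these further
vertices is the base point. A component without double points has only a base
point. The marks cut the link into paths. Each path carries, in a space of its
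own, the matrix product of its gauge fields, with a factor
$v_\alpha^{\epsilon/2}$ for each interior vertex. At a marked point $a$ there is
a leaving end $a^-$ and an entering end $a^+$.

These matrices are multiplied one component after another, each component being
read backwards from its base point. At each marked point $a$ other than a base
point, a numerical matrix $\mathcal R^{(a)}$ is inserted between the two
adjacent paths. Finally each pair $(a^+,a^-)$ is contracted by
$v_\alpha^{-\epsilon(a^-,a^+)/2}\ev'$. In \cite{BR2} this last step is written
with the scalars $\omega$, the operator $\mu_{\mathcal S}$, cyclic permutations
and a trace. For a simple loop the recipe gives (\ref{hol}).

The inserted matrix is $\mathcal R^{(a)}=R_{a^-a^+}^{-1}$, with one exception.
Let $y,y'$ lie over a double point, with $y$ further to the left in the product.
Write $1,2,3,4$ for $y^-,y^+,y'^-,y'^+$. If $y$ is under $y'$, then
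\begin{equation}\label{BRcross}
\mathcal R^{(y)}=R_{24}R_{12}^{-1}R_{14}^{-1},\qquad
\mathcal R^{(y')}=R_{34}^{-1}R_{13}\widetilde R_{31},\qquad
\widetilde R=R^{(\epsilon(3,2))} .
\end{equation}
Here each $R_{ij}$ carries the sign $\epsilon(i,j)$, as in (\ref{dict}).

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Keeping the projection and the crossings, we can give the wall points any times
we wish. We choose them in the order in which the gauge fields occur in the
product just described. That product is then obtained from $U_L$ by applying one
linear form at each vertex, and we must check that this form is $F(T_x)$.

At an unmarked vertex and at a base point, this is Lemma~\ref{loc}(b). At any
other marked vertex which is not a double point, the form is
$v_\alpha^{-\epsilon/2}\ev'\rho_{a^-a^+}$ by (\ref{dict}). This is $F(T_x)$ by
Lemma~\ref{loc}(a) and (b). At a double point with $y$ above $y'$, the tangle is
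the juxtaposition of two such arcs, and the form is the tensor product of their
values.

Suppose that $y$ is under $y'$. Let $T'$ be the tangle with the same projection
and crossing as $T_x$, but with its ends in the order $4321$. It is the
juxtaposition of two flat arcs. By Lemma~\ref{loc}(b), $F(T')$ is the final
contraction of the recipe, a multiple of $\ev'_{43}\ev'_{21}$. The exchanges
\[
1234\to2134\to2143\to2413\to4213\to4231\to4321
\]
and Lemma~\ref{loc}(a) give
\[
F(T_x)=F(T')\,\rho_{23}\,\rho_{13}\,\rho_{24}\,\rho_{14}\,\rho_{34}\,\rho_{12}.
\]
Now translate (\ref{BRcross}) by (\ref{dict}). The matrices act from left to
right on the leaving ends $1,3$, and from right to left on the entering ends
$2,4$. The form of \cite{BR2} is therefore
\[
F(T')\,\tilde\rho_{31}\,\rho_{13}\,\rho_{24}\,\rho_{14}\,\rho_{34}\,\rho_{12},
\]
where $\tilde\rho_{31}$ is the action of $\widetilde R_{31}$. But
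$\tilde\rho_{31}\rho_{32}$ is the action of $(\id\otimes\Delta)\widetilde R$ on
the ends $3,2,1$, and $\ev'_{21}$ is $A$-linear. Hence
$\ev'_{21}\tilde\rho_{31}\rho_{32}=\ev'_{21}$, that is,
$\ev'_{21}\tilde\rho_{31}=\ev'_{21}\rho_{23}$. The two forms agree.
\end{proof}

\begin{proposition}[Link invariant]\label{inv}
The element $\widehat W_L=W_La_{YM}$ of $\Lambda_{CS}$ equals $a_{YM}W_L$, and
it is an invariant of framed links in $\Sigma\times[0,1]$. A positive (resp.
negative) curl on a component of colour $\alpha$ multiplies it by
$v_\alpha^{-1}$ (resp. $v_\alpha$).
\end{proposition}

\begin{proof}
We have $W^\alpha_{\partial f}=W_K$ for a small circle $K$ around the axis of
$f$. Sliding $K$ along the axis turns $K*L$ into $L*K$, so $W_L$ commutes with
$a_{YM}$. Invariance now follows from Theorem~\ref{main} and (\ref{flat}). A
curl can be shrunk into a box, where it multiplies $F$ by the stated scalar.
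\end{proof}

In particular, if $n_i$ is the writhe of the $i$-th component, then
$\prod_iv_{\alpha_i}^{n_i}\,\widehat W_L$ does not depend on the framing.

\section{The sphere and the Reshetikhin--Turaev invariant}

\begin{proposition}[Reshetikhin--Turaev invariant]
For every framed link $L$ in $S^2\times[0,1]$,
\[
W_L\equiv RT(L)\pmod J,\qquad\text{and hence}\qquad
\widehat W_L=RT(L)\,a_{YM}.
\]
\end{proposition}

\begin{proof}
The projection of $L$ misses a point of $S^2$, so it lies in a disc. Shrinking
this disc moves $L$ into the interior of one box, and by Theorem~\ref{main} this
does not change $W_L$ modulo $J$. There are now no wall points, so $U_L=1$ and
$W_L=F(L)=RT(L)$. The second formula follows from Proposition~\ref{inv} and
(\ref{flat}).
\end{proof}

The same argument applies on any surface to a link contained in a ball.

\section{Conclusion}

Once the gauge fields are ordered by time, the main theorem of \cite{BR2} comes
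down to Lemmas~\ref{time} and~\ref{circle}. The rest of the work fixes
conventions and recognizes the original formula. The decomposition rule served
only to exchange two matrices on the same edge. We needed no basis of $\Lambda$,
no invariant integral, no $6j$-symbols and no change of graph.

The triangulation was arbitrary but fixed. The compatibility of $\widehat W_L$
with the isomorphisms of \cite{AGS2} between different triangulations is a
separate statement \cite[Proposition~3]{BR2}, which we have neither used nor
reproved.

\end{document}
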